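\documentclass[aps,prd,preprint,fleqn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The lightest cosmic string in quaternionic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the lightest cosmic string of the quaternionic gauge theory of
Brumby and Joshi, with the quaternion relations enforced by a quartic
potential. We show that the magnetic and gradient energy densities of any
topologically non-trivial configuration are, point by point, at least those
of an Abelian configuration of unit winding. In an explicit region of
couplings, which allows any ratio of Higgs to vector mass, the
Nielsen--Olesen string is therefore the absolute minimum of the tension in
the non-trivial sector of the full non-Abelian theory. We find all the minima.
\end{abstract}
\maketitle

\section{Introduction}

If quantum amplitudes are quaternions, the imaginary units may be chosen
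afresh at each point of space-time. Finkelstein, Jauch, Schiminovich and
Speiser \cite{fjss} turned this freedom into an SU(2) gauge theory, in which
one unit, $i$, is a dynamical field. Brumby and Joshi \cite{bj} made a second
unit, $j$, dynamical as well, and predicted cosmic strings. They reached this
prediction by imposing $Di=0$. This removes two of the three vector bosons
and leaves the Abelian Higgs model of Nielsen and Olesen \cite{no}, with the
modulus of the scalar frozen.

Whether the full theory chooses these strings is a separate question. Its
topological charge is only a sign, and the discarded fields might condense in
the core, or divide it into several cores. The danger is real: in a related
SO(3) theory Abe {\em et al.}\ \cite{abe} have proved that an embedded vortex
is unstable, although it obeys first-order equations of Bogomol'nyi type.

The same question arises for the $Z_2$ strings of SU(2) with two Higgs
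triplets \cite{no,hk,dvs}. Hindmarsh, Rummukainen and Weir \cite{hrw} have
enumerated their degenerate ground states, using an ansatz and numerical
relaxation. The energy bounds known to us are of Bogomol'nyi type, and are
saturated only at special couplings. That of Cugliandolo, Lozano and
Schaposnik \cite{cls} is obtained after taking one triplet to be covariantly
constant. That of Oxman and Vercauteren \cite{ov} allows non-Abelian
deformations, and concerns the self-dual point of a model with three
triplets. Even in the Abelian Higgs model, a proof that the symmetric vortex
is the absolute minimum at every coupling has been given only very recently,
by Murakami \cite{mur}.

We shall prove a comparison theorem which involves neither an ansatz nor the
potential. From any configuration of non-trivial charge it produces an
Abelian configuration of winding number one, whose magnetic and gradient
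energy densities are nowhere larger. Together with the Abelian theorem of
\cite{mur}, this gives the exact least tension and all the ground states, for
strings of type I and type II alike. In particular $Di=0$, which is a postulate
in \cite{bj}, becomes a consequence of minimising the energy.

Two of our tools come from the theory of networks. These are the uncrossing
of cuts, used by Gomory and Hu and, for odd cuts, by Padberg and Rao
\cite{cuts}, and the continuous max-flow min-cut principle \cite{strang}. We
prove the versions that we need. The nearest relative of our construction is
the ``unwinding inequality'' of \cite{mur}, which selects one zero of an
Abelian field to carry the unit degree. In our problem there are no integer
degrees and no additive flux, and the Abelian gauge field itself has to be
constructed.

\section{The model}

Let $e_1$, $e_2$ and $e_3=e_1e_2$ be constant imaginary units. We identify
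the imaginary quaternions with $\mathbb R^3$, so that
$\frac12[a,b]=a\times b$ and $\{a,b\}=-2\,a\cdot b$. The fields $Q_\mu$, $i$
and $j$ are imaginary quaternions, and
\begin{equation}
D_\mu\phi=\partial_\mu\phi+\tfrac12[Q_\mu,\phi]\,,\qquad
K_{\mu\nu}=\partial_\mu Q_\nu-\partial_\nu Q_\mu+\tfrac12[Q_\mu,Q_\nu]\,.
\end{equation}
A straight static string is described by fields on the transverse plane.
Writing $K=K_{12}$, its tension is
\begin{equation}\label{T}
T=\int\Big(\tfrac12|K|^2+\frac{\lambda}{2}|Di|^2+\frac{\lambda'}{2}|Dj|^2
+\lambda'^2\,V\Big)\,d^2x\,.
\end{equation}
We take $\lambda\ge\lambda'>0$, which includes the hierarchy
$\lambda\gg\lambda'$ proposed in \cite{bj}.

In \cite{bj} there is no potential, and the relations $i^2=j^2=-1$,
$\{i,j\}=0$ hold identically. We shall see in Sec.~\ref{rigid} that no string
then has finite tension. We resolve the core by imposing the relations
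through their squares,
\begin{equation}\label{V}
V=\frac{\beta_1}{8}(i^2+1)^2+\frac{\beta}{8}(j^2+1)^2
+\frac{\beta_2}{16}\{i,j\}^2\,,\qquad \beta,\beta_1,\beta_2>0\,.
\end{equation}
This is a renormalisable theory of two triplets, and the rigid model is its
limit of large couplings. From now on lengths are measured in units of
$1/\sqrt{\lambda'}$, $Q$ in units of $\sqrt{\lambda'}$, and tensions in units
of $\lambda'$. In (\ref{T}) this replaces $\lambda'$ by $1$, and $\lambda$ by
$\tau=\lambda/\lambda'$.

To describe the topology, regard $\Phi=(i,j)$ as a real $3\times2$ matrix.
Put $S=(\Phi^T\Phi)^{1/2}$, and let $\sigma\ge\rho\ge0$ be the eigenvalues of
$S$. They are gauge invariant, and are Lipschitz functions of $\Phi$. Let $Z$
be the set of points of the plane at which $\rho=0$, that is, at which $i$
and $j$ are linearly dependent. Away from $Z$ the columns of $\Phi S^{-1}$
are orthonormal. Hence there is a unit quaternion $q$, unique up to sign,
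such that
\begin{equation}\label{polar}
i=q\,(S_{11}e_1+S_{12}e_2)\,q^{-1}\,,\qquad
j=q\,(S_{12}e_1+S_{22}e_2)\,q^{-1}\,.
\end{equation}
The potential in this frame is the single-valued, gauge-invariant one-form
\begin{equation}
\Omega=q^{-1}Qq+2q^{-1}dq=\Omega_1e_1+\Omega_2e_2+\Omega_3e_3\,,
\end{equation}
and $D(q\phi q^{-1})=q\,(d\phi+\Omega\times\phi)\,q^{-1}$ for imaginary $\phi$.

When $q$ is continued around a loop $\gamma$ which avoids $Z$, it is
multiplied by a sign $s(\gamma)$. This sign is multiplicative and depends
only on the homology class of $\gamma$. It is the charge in
$\pi_1({\rm SO}(3))=Z_2$. By a {\em string configuration} we mean smooth
fields of finite tension such that $S\to1$ at infinity and $s=-1$ on large
circles. No symmetry is assumed, and nothing is assumed about the compact set
$Z$.

We call a configuration Abelian if it has the form
\begin{equation}\label{ab}
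Q=\bar A\,e_1\,,\qquad i=v\,e_1\cos\alpha-u\,e_2\sin\alpha\,,\qquad
j=v\,e_1\sin\alpha+u\,e_2\cos\alpha\,.
\end{equation}
Here $\bar A$ and $v$ are real, $u$ takes values in
$\mathbb R+\mathbb Re_1\cong\mathbb C$, and $\alpha$ is a constant. With
$Du=du+e_1\bar Au$ and $F=\partial_1\bar A_2-\partial_2\bar A_1$ we have
\begin{equation}
K=Fe_1\,,\qquad |Di|^2+|Dj|^2=|dv|^2+|Du|^2\,.
\end{equation}
If $v\to1$ and $u$ has winding number $N$, then $s=(-1)^N$. Thus topology
protects only the parity of the winding. For $v=1$ and $\alpha=0$ the tension
is that of the Abelian Higgs model,
\begin{equation}
E_\beta(u,\bar A)=\int\Big(\tfrac12F^2+\tfrac12|Du|^2
+\frac\beta8(1-|u|^2)^2\Big)\,d^2x\,,
\end{equation}
in which $\sqrt\beta$ is the ratio of the Higgs mass to the vector mass. The
Nielsen--Olesen vortex is the smooth solution
\begin{equation}\label{NO}
u=f(r)\,e^{\theta e_1}\,,\qquad \bar A=-a(r)\,d\theta\,,
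\end{equation}
where $f$ and $a$ increase strictly from $0$ to $1$. We call its energy
$T_{\rm NO}(\beta)$.

We use the following result about this model (\cite{mur}, Theorems 1.3 and A).
{\em For every $\beta>0$, the vortex (\ref{NO}) minimises $E_\beta$ among all
finite-energy pairs $u\in H^1_{\rm loc}$, $\bar A\in L^2_{\rm loc}$ of winding
number one. It is the only minimiser, up to translations and gauge
transformations.} The case $\beta=1$, where $T_{\rm NO}=\pi$, is due to
Bogomol'nyi and Taubes \cite{bt}, and the case of large $\beta$ to
Rivi\`ere \cite{riv}.

Our main result is the corresponding statement for the full theory.

\medskip\noindent{\bf Theorem 1.} {\em Let $\tau\ge1$, $\beta_1\ge\beta$ and
$\beta_2\ge\beta$, with $\beta>0$ arbitrary. Every string configuration
satisfies
\begin{equation}\label{main}
T\ \ge\ T_{\rm NO}(\beta)+\frac{\tau-1}{2}\int|Di|^2\,d^2x\,.
\end{equation}
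Up to translations and gauge transformations, the string configurations with
$T=T_{\rm NO}(\beta)$ are exactly those of the form (\ref{ab}), (\ref{NO})
with $v=1$ and}
\begin{equation}\label{angles}
\begin{array}{ll}
\alpha\in\{0,\pi\} & \mbox{\em if }\ \tau>1\ \mbox{\em or }\ \beta_1>\beta\,,\\
\alpha\in\{0,\pi/2,\pi,3\pi/2\}\quad & \mbox{\em if }\ \tau=1,\ \beta_1=\beta<\beta_2\,,\\
\alpha\ \mbox{\em arbitrary} & \mbox{\em if }\ \tau=1,\ \beta_1=\beta=\beta_2\,.
\end{array}
\end{equation}

The proof occupies the next two sections.

\section{Reduction to the Abelian sector}\label{red}

The couplings play no part in this section. Its purpose is to establish the
following comparison.

\medskip\noindent{\bf Theorem 2.} {\em For every string configuration there
are a locally Lipschitz field $u$ of winding number one, and a continuous
potential $\bar A\in H^1_{\rm loc}$, such that almost everywhere
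\begin{equation}\label{comp}
|u|=\rho\,,\qquad |F|\le|K|\,,\qquad |d\sigma|^2+|Du|^2\le|Di|^2+|Dj|^2\,.
\end{equation}
More precisely, away from $Z$ there is a real one-form $X$ with}
\begin{equation}\label{comp2}
|Du|^2=|d\rho|^2+\rho^2|X|^2\,,\qquad |X|\le|\Omega|\,.
\end{equation}

The form $X$ will be the gauge-invariant gradient of the phase of $u$. We
shall obtain it by treating $|\Omega|$ and $|K|$ as the capacities of a
network, and showing that this network can carry a flow of strength $2\pi$
out of a single point.

\medskip{\em The gradient energy.}
Consider a point outside $Z$ at which $\sigma$ and $\rho$ are differentiable,
as they are almost everywhere. A constant rotation of the pair $(i,j)$
preserves $\sigma$, $\rho$, $|\Omega|$ and $|Di|^2+|Dj|^2$. We use one to make
$S={\rm diag}(\sigma,\rho)$ at the point. The functions $\sigma-S_{11}$ and
$S_{22}-\rho$ are non-negative and vanish there, so $dS_{11}=d\sigma$ and
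$dS_{22}=d\rho$. Differentiating (\ref{polar}) gives
\begin{align}
q^{-1}(Di)\,q&=d\sigma\,e_1+(dS_{12}+\sigma\Omega_3)\,e_2-\sigma\Omega_2\,e_3\,,
\label{Di}\\
q^{-1}(Dj)\,q&=(dS_{12}-\rho\,\Omega_3)\,e_1+d\rho\,e_2+\rho\,\Omega_1\,e_3\,.
\end{align}
Adding the squares, we find
\begin{equation}\label{kin}
|Di|^2+|Dj|^2=|d\sigma|^2+|d\rho|^2+\rho^2|\Omega|^2+W\,,
\end{equation}
where
\begin{equation}\label{W}
W=(\sigma^2-\rho^2)|\Omega_2|^2
+\big[\tfrac12(\sigma+\rho)^2-\rho^2\big]|\Omega_3|^2
+\tfrac12\big|2\,dS_{12}+(\sigma-\rho)\Omega_3\big|^2\ \ge\ 0\,.
\end{equation}

On $Z$ we still have $|d\sigma|^2\le|Di|^2+|Dj|^2$ wherever $\sigma$ is
differentiable. If $\sigma=0$ at the point, then $d\sigma=0$. Otherwise rotate
the pair so that $|i|=\sigma$ there. Since $|i|\le\sigma$ everywhere,
$d\sigma=d|i|=i\cdot Di/|i|$ at the point.

\medskip{\em Isolated cores.}
Until the last step of the proof we assume that
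\begin{equation}\label{gen}
Z\ \mbox{is finite, and}\quad \rho(x)\ge c_0\,{\rm dist}(x,Z)\quad
\mbox{near $Z$, for some }c_0>0\,.
\end{equation}
By (\ref{kin}), $|\Omega|=O(1/{\rm dist}(x,Z))$ near $Z$, so $\Omega$ is
locally integrable. Each $z\in Z$ has a sign $s_z$, that of a small circle
around it, and $\prod_{z\in Z}s_z=-1$.

By a {\em region} we mean a finite union $U$ of closed triangles such that
$\partial U$ avoids $Z$. We define its cost to be
\begin{equation}
c(U)=\int_{\partial U}|\Omega|\,d\ell+\int_U|K|\,d^2x\,.
\end{equation}

\medskip{\em The cost of an odd region.}
We claim that
\begin{equation}\label{odd}
\prod_{z\in Z\cap U}s_z=-1\quad\Longrightarrow\quad c(U)\ge2\pi\,.
\end{equation}
Assign to a path $h(t)$ of unit quaternions the length $2\int|\dot h|\,dt$,
and let $\delta$ be the resulting distance. It is invariant under left and
right multiplication, and $\delta(1,-1)=2\pi$. Parallel transport around a
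loop $\gamma(t)$, $0\le t\le1$, is given by
$\dot h=-\frac12Q(\dot\gamma)h$ with $h(0)=1$, and the holonomy is
$h_\gamma=h(1)$.

If $\gamma$ avoids $Z$, then $g=q^{-1}h$ satisfies
$\dot g=-\frac12\Omega(\dot\gamma)g$. It runs from $q(0)^{-1}$ to
$s(\gamma)\,q(0)^{-1}h_\gamma$, and so
\begin{equation}\label{hol1}
\delta\big(h_\gamma,s(\gamma)\big)\le\int_\gamma|\Omega|\,d\ell\,.
\end{equation}

If $\gamma$ bounds a convex set or a polygonal disc $\Delta$, we also have the
standard estimate
\begin{equation}\label{hol2}
\delta(h_\gamma,1)\le\int_\Delta|K|\,d^2x\,.
\end{equation}
To see this, let $\gamma(y,t)$ be a family of loops with a fixed base point.
Commuting the two covariant derivatives gives
\[
\partial_t\big[h^{-1}(\partial_yh+\tfrac12Q(\partial_y\gamma)h)\big]
=\tfrac12\,h^{-1}K_{\mu\nu}h\;\partial_t\gamma^\mu\,\partial_y\gamma^\nu\,.
\]
Hence $2|\partial_yh_\gamma|\le\int|K|\,|\det(\partial_t\gamma,\partial_y\gamma)|\,dt$.
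A convex set is swept out once by dilating its boundary about the base point,
which proves (\ref{hol2}) in that case. The holonomy around a polygonal disc
is a product of conjugates of the holonomies around the triangles of a
triangulation. The triangle inequality for $\delta$ then gives (\ref{hol2})
for the disc.

Now let $U$ be as in (\ref{odd}). By adding small squares at any points where
$\partial U$ touches itself, we may suppose that $\partial U$ consists of
disjoint simple curves. This changes $c(U)$ by as little as we please. Some
connected component $U'$ of $U$ has boundary curves $\gamma_k$ with
$\prod_ks(\gamma_k)=-1$. Since $U'$ is planar, cutting it from its inner
boundaries to its outer boundary produces a disc. The holonomy $h$ around
this disc is a product of conjugates of the $h_{\gamma_k}$. The signs
$s(\gamma_k)$ are central, so (\ref{hol1}) gives
$\delta(h,-1)\le\int_{\partial U'}|\Omega|\,d\ell$. By (\ref{hol2}),
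$\delta(h,1)\le\int_{U'}|K|\,d^2x$. The two distances add up to at least
$2\pi$, which proves (\ref{odd}).

\medskip{\em Selection of one core.}
The bound (\ref{odd}) says nothing about regions of even charge. Nevertheless,
there is a point $p\in Z$ such that
\begin{equation}\label{point}
c(U)\ge2\pi\quad\mbox{for every region $U$ containing $p$}\,.
\end{equation}

We first note that any two regions satisfy
\begin{equation}\label{posi}
c(U\setminus U')+c(U'\setminus U)\le c(U)+c(U')\,,
\end{equation}
where the closures of the differences are understood. The boundaries of the
differences lie in $\partial U\cup\partial U'$, and so avoid $Z$. For the area
terms (\ref{posi}) is clear. For the boundary terms, the indicator functions
of the two differences are the positive and negative parts of $1_U-1_{U'}$.
Across any edge, the magnitudes of their jumps add up to the magnitude of the
jump of $1_U-1_{U'}$. This is at most the sum of the magnitudes of the jumps
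of $1_U$ and $1_{U'}$.

Call a region cheap if its cost is less than $2\pi$. If (\ref{point}) fails
for every $p\in Z$, then $Z$ is covered by finitely many cheap regions. Choose
one triangulation in which all of these are unions of triangles. Among the
covers of $Z$ by cheap regions built from these triangles, take one with the
least total number of triangles, counted with multiplicity.

Suppose that two members $U$ and $U'$ of this cover share a triangle. By
(\ref{posi}) one of their differences, say $U\setminus U'$, is cheap.
Replacing $U$ by it preserves the union and lowers the total, which is
impossible. The members therefore have disjoint interiors, and each point of
$Z$ lies in exactly one of them. Since $\prod_zs_z=-1$, one member has odd
charge. This contradicts (\ref{odd}), and proves (\ref{point}).

\medskip{\em Construction of the Abelian fields.}
Let $\psi$ be a continuous, piecewise affine function of compact support. For
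all but finitely many $t$ with $0<t<|\psi(p)|$, the set $\{|\psi|\ge t\}$ is a
region containing $p$. Integrating (\ref{point}) over $t$, and using the
coarea formula, we obtain
\begin{equation}\label{dual}
2\pi|\psi(p)|\le\int\big(|\Omega|\,|d\psi|+|K|\,|\psi|\big)\,d^2x\,.
\end{equation}
A smooth function of compact support is approximated uniformly, together with
its gradient, by its affine interpolants on fine regular triangulations. As
$\Omega$ is locally integrable, (\ref{dual}) holds for such functions too.

Thus $(d\psi,\psi)\mapsto2\pi\psi(p)$ is a linear functional of norm at most
one on a subspace of
$L^1(|\Omega|d^2x;\mathbb R^2)\oplus L^1(|K|d^2x)$. We extend it by the
Hahn--Banach theorem. Since the dual of $L^1$ is $L^\infty$, there are a real
one-form $X$ and a function $F$ with
\begin{equation}\label{XF}
|X|\le|\Omega|\,,\qquad|F|\le|K|\,,\qquad
2\pi\psi(p)=\int X\wedge d\psi-\int\psi F\,d^2x
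\end{equation}
for all such $\psi$. In the sense of distributions, the curl of $X$ is
therefore $F$ plus a point source of strength $2\pi$ at $p$.

We have $F\in L^2$. Let $\bar A$ be the divergence-free potential with curl
$F$, square-integrable gradient, and zero mean on the unit disc. Because
$|F|\le|K|$, interior elliptic estimates bound $\bar A$ in $W^{1,4}$ on every
disc, by constants which depend only on $K$ and the disc. In particular
$\bar A$ is locally H\"older continuous.

Let $\theta$ be the polar angle about $p$. The form $X-d\theta-\bar A$ is
locally integrable and closed on the whole plane. It is therefore $d\chi$ for
some $\chi\in W^{1,1}_{\rm loc}$, and $\chi$ is locally Lipschitz away from
$Z$. Set
\begin{equation}
u=\rho\,e^{(\theta+\chi)e_1}\,,\qquad\mbox{so that}\qquad
Du=(d\rho+\rho Xe_1)\,e^{(\theta+\chi)e_1}\,.
\end{equation}
The differentiation is legitimate because $\rho(p)=0$, which makes
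$\rho\,e^{\theta e_1}$ locally Lipschitz. This gives (\ref{comp2}), and
(\ref{kin}) then gives (\ref{comp}). In particular $Du$ is locally bounded, so
$u$ is locally Lipschitz. Its winding number is one, since $\chi$ is
single-valued and continuous on large circles.

\medskip{\em General cores.}
It remains to remove the assumption (\ref{gen}). In the space of $3\times2$
matrices, those of rank one form a submanifold of codimension two, and $\rho$
is the distance to the matrices of rank at most one. Let $\eta$ be a smooth
function of compact support, equal to $1$ near $Z$, and let $P$ be a constant
matrix. For small $P$, the field $\Phi+\eta P$ can degenerate only in the open
set where $\eta=1$. By Sard's theorem, for almost every such $P$ it avoids the
zero matrix and meets the matrices of rank one transversally. It then
satisfies (\ref{gen}).

Take a sequence of such matrices $P_n\to0$, keep $Q$ fixed, and construct
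$(u_n,\bar A_n)$ as above. The $\bar A_n$ are bounded in $W^{1,4}$ on every
disc. By (\ref{comp}) the $u_n$ are then uniformly Lipschitz on every disc.
Along a subsequence, both converge locally uniformly, and their derivatives
converge weakly. The limit $(u,\bar A)$ has $|u|=\rho$ and $|F|\le|K|$. Its
winding number is one, by uniform convergence on a fixed large circle.

On compact sets disjoint from $Z$ we have $\Omega_n\to\Omega$ uniformly, while
$X_n=\rho_n^{-2}\,{\rm Im}(\bar u_nDu_n)$ converges weakly to
$X=\rho^{-2}\,{\rm Im}(\bar uDu)$. Hence $|X|\le|\Omega|$, and (\ref{comp2})
holds. Together with (\ref{kin}) it gives (\ref{comp}) away from $Z$. On $Z$
the Lipschitz function $u$ vanishes, so $Du=0$ almost everywhere there, and
(\ref{comp}) follows from the bound on $d\sigma$ found above. This completes
the proof of Theorem 2.

\section{The lightest string}

We now restore the couplings and prove Theorem 1. Evaluating
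${\rm tr}(S^2-1)^2$ in two ways gives
\[
(|i|^2-1)^2+(|j|^2-1)^2+2(i\cdot j)^2=(\sigma^2-1)^2+(\rho^2-1)^2\,.
\]
The tension is therefore
\begin{equation}\label{split}
T=R+\int\Big(\tfrac12|K|^2+\tfrac12|Di|^2+\tfrac12|Dj|^2
+\frac\beta8(\sigma^2-1)^2+\frac\beta8(\rho^2-1)^2\Big)\,d^2x\,,
\end{equation}
where
\begin{equation}
R=\int\Big(\frac{\tau-1}{2}|Di|^2+\frac{\beta_1-\beta}{8}(|i|^2-1)^2
+\frac{\beta_2-\beta}{4}(i\cdot j)^2\Big)\,d^2x\,.
\end{equation}
Under the hypotheses of Theorem 1, each term of $R$ is non-negative. With the
fields $(u,\bar A)$ of Theorem 2, Eqs.~(\ref{comp}), (\ref{comp2}) and
(\ref{kin}) give
\begin{equation}\label{rem}
T\ge E_\beta(u,\bar A)+R+\frac\beta8\int(\sigma^2-1)^2\,d^2x
+\frac12\int_{\rho>0}\Big(W+\rho^2\big(|\Omega|^2-|X|^2\big)\Big)\,d^2x\,.
\end{equation}
Nothing so far depends on \cite{mur}. We now use it in the form
$E_\beta(u,\bar A)\ge T_{\rm NO}(\beta)$, and (\ref{main}) follows.

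Suppose that $T=T_{\rm NO}(\beta)$. Then $(u,\bar A)$ is the vortex
(\ref{NO}), up to a gauge transformation and a translation, and the other
terms on the right of (\ref{rem}) vanish. Placing the vortex at the origin, we
have for $r>0$
\begin{equation}\label{eq}
\sigma=1\,,\qquad\rho=f(r)\,,\qquad W=0\,,\qquad|\Omega|=\frac{1-a(r)}{r}\,.
\end{equation}
Since $0<\rho<\sigma$, Eq.~(\ref{W}) shows that $\Omega_2=\Omega_3=dS_{12}=0$
at each such point, in the basis which diagonalises $S$ there. The eigenvalues
are distinct, so $dS_{12}=0$ means that the eigendirections of $S$ have zero
derivative. They are therefore constant on the punctured plane.

Let $(\cos\alpha,\sin\alpha)$ be a constant eigenvector belonging to $\sigma$,
and put
\[
n=i\cos\alpha+j\sin\alpha\,,\qquad m=-i\sin\alpha+j\cos\alpha\,.
\]
Then $|n|=1$ and $n\cdot m=0$, and (\ref{Di}) gives $Dn=0$. By continuity
these relations also hold at the origin. As the plane is contractible, a
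smooth gauge transformation makes $n=e_1$. Then $Dn=0$ forces
$Q=\bar A'e_1$, and $m=u'e_2$. The original configuration is thus of the form
(\ref{ab}), with $v=1$.

The field $u'$ vanishes only at the origin, and its winding number $N$ is odd.
On the circle of radius $r$, the last equation of (\ref{eq}) gives
$|2\pi N+\oint\bar A'|\le2\pi$. Letting $r\to0$, we find $N=\pm1$. Conjugation
by $e_3$ replaces $(\alpha,u',\bar A')$ by $(\alpha+\pi,\bar u',-\bar A')$, so
we may take $N=1$. By (\ref{split}),
$E_\beta(u',\bar A')=T-R=T_{\rm NO}(\beta)$. Hence $(u',\bar A')$ is itself
the Nielsen--Olesen vortex.

Finally, for the vortex embedded at the angle $\alpha$ with $v=1$,
Eq.~(\ref{split}) gives, for any values of the couplings,
\begin{align}
T-T_{\rm NO}(\beta)={}&\frac{\tau-1}{2}\sin^2\!\alpha\int|Du|^2\,d^2x\nonumber\\
&+\frac{\sin^2\!\alpha}{8}\Big[(\beta_1-\beta)\sin^2\!\alpha
+2(\beta_2-\beta)\cos^2\!\alpha\Big]\int(1-f^2)^2\,d^2x\,.\label{Talpha}
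\end{align}
Under our hypotheses this vanishes precisely for the angles (\ref{angles}).
Theorem 1 is proved.

Several consequences deserve mention.

First, for $\lambda>\lambda'$ every ground state has $Di=0$, and its tension
in the original units is $\lambda'T_{\rm NO}(\beta)$. This does not depend on
$\lambda$, $\beta_1$ or $\beta_2$, and no large hierarchy of scales is needed.
By (\ref{main}), any excitation of the two vector fields discarded in
\cite{bj} costs at least $\frac12(\lambda-\lambda')\int|Di|^2\,d^2x$, however
large it may be. Dependence on time and on the third coordinate only adds
non-negative terms to the energy density. The same bound therefore holds for
the energy per unit length in every transverse plane on which the fields form
a string configuration.

Secondly, the different angles in (\ref{angles}) are physically distinct. The
gauge-invariant fluxes $\int K\cdot i\,d^2x$ and $\int K\cdot j\,d^2x$ equal
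$-2\pi\cos\alpha$ and $-2\pi\sin\alpha$. The model of \cite{hrw}, with unit
gauge coupling, self-coupling $\lambda_H$, cross-coupling $\kappa$ and vacuum
values $v_1\ge v_2$, corresponds to
\[
\tau=v_1^2/v_2^2\,,\qquad\beta=2\lambda_H\,,\qquad
\beta_1=2\lambda_H\tau^2\,,\qquad\beta_2=\kappa\tau\,.
\]
Our hypotheses there reduce to $\kappa v_1^2\ge2\lambda_Hv_2^2$. Throughout
this range, the two strings, four strings, or circle of strings found in
\cite{hrw} are absolute minima, and there are no others.

Thirdly, when $\tau=1$ the conditions on the potential are necessary as well
as sufficient. If $\beta_1<\beta$, then (\ref{Talpha}) is negative at
$\alpha=\pi/2$. If $\beta_2<\beta$, it is negative for small $\alpha\ne0$, so
that the string with $Di=0$ is not even a local minimum.

\section{Rigid fields and other extensions}\label{rigid}

We return to the model exactly as written in \cite{bj}, with $\tau\ge1$. Here
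$S=1$ wherever $i$ and $j$ are defined, and
\begin{equation}\label{rig}
\tau|Di|^2+|Dj|^2=|\Omega_1|^2+\tau|\Omega_2|^2+(1+\tau)|\Omega_3|^2
\ge|\Omega|^2\,.
\end{equation}
Let $Q$ be continuously differentiable on the plane. If a round disc has sign
$-1$ on its boundary, then (\ref{hol1}) and (\ref{hol2}) give
\begin{equation}\label{circ}
\oint|\Omega|\,d\ell+\int_{\rm disc}|K|\,d^2x\ge2\pi\,.
\end{equation}

A frame of total sign $-1$ cannot be continuous everywhere. If it is smooth
except at finitely many points, one of these has sign $-1$. On small circles
about that point, (\ref{circ}) gives $\oint|\Omega|\,d\ell\ge\pi$, and hence
$\oint|\Omega|^2d\ell\ge\pi/2r$. The tension is infinite. Thus the non-Abelian
fields cannot remove the logarithmic divergence of the Abelian core.

One may instead cut out a core of radius $r_0$. Define $i$ and $j$ only for
$r\ge r_0$, with sign $-1$, and keep only the magnetic energy inside. The
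least tension over all such non-Abelian configurations is exactly
\begin{equation}\label{london}
T_{\min}=\frac{2\pi\,{\cal K}_0(r_0)}{r_0^2\,{\cal K}_2(r_0)}
=\pi\Big(\ln\frac{2}{r_0}-\gamma_E\Big)+o(1)\qquad(r_0\to0)\,,
\end{equation}
where the ${\cal K}_n$ are modified Bessel functions and $\gamma_E$ is Euler's
constant.

To prove this, put $\psi={\cal K}_0(\max(r,r_0))$. Integration by parts, and
the relation ${\cal K}_2(r)={\cal K}_0(r)+2{\cal K}_1(r)/r$, give
\[
I\equiv\int(|d\psi|^2+\psi^2)\,d^2x=\pi r_0^2\,{\cal K}_0(r_0)\,{\cal K}_2(r_0)\,.
\]
Multiply (\ref{circ}) by $-\psi'(r)$ and integrate over $r>r_0$. The
Cauchy--Schwarz inequality and (\ref{rig}) yield
\[
2\pi{\cal K}_0(r_0)\le\int_{r>r_0}|\Omega|\,|d\psi|\,d^2x+\int|K|\,\psi\,d^2x
\le(2TI)^{1/2}\,,
\]
which is the lower bound. It is attained by $i=e_1$, $j=e^{\theta e_1}e_2$ and
$Q=-a\,d\theta\,e_1$, where $a(0)=0$, $a'=Cr\psi$ and
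$C=2/(r_0^2{\cal K}_2(r_0))$. Indeed $1-a=Cr{\cal K}_1(r)$ outside the core.
Hence $|\Omega|=C|d\psi|$ and $|K|=C\psi$, and $T=\frac12C^2I$ agrees with
(\ref{london}).

Theorem 2 also has consequences beyond the range of Theorem 1. Take $\tau=1$,
and any potential which depends only on $\sigma$ and $\rho$. The Abelian
configuration (\ref{ab}) with $v=\sigma$ then has an energy density nowhere
greater than that of the original. The same is true of the potential
(\ref{V}) with $\beta_1=\beta>\beta_2$, provided that we choose
$\alpha=\pi/4$. For
$(|i|^2-|j|^2)^2+4(i\cdot j)^2=(\sigma^2-\rho^2)^2$ implies
\[
V\ge\frac{\beta}{16}(\sigma^2+\rho^2-2)^2+\frac{\beta_2}{16}(\sigma^2-\rho^2)^2\,,
\]
with equality when $|i|=|j|$. In the degenerate model of \cite{hrw}, the search
for the least tension thus reduces to Abelian fields of unit winding for all
values of the couplings.

Nor is the argument confined to the quaternions. Consider SO($n$), $n\ge3$,
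with $n-1$ vector fields forming the columns of $\Phi$, and the energy density
\[
\tfrac12\sum_{a<b}(K^{ab})^2+\tfrac12|D\Phi|^2
+\frac\beta8\,{\rm tr}(\Phi^T\Phi-1)^2\,.
\]
Let $\sigma_a$ be the singular values of $\Phi$, and $\rho$ the smallest of
them. An orthonormal $(n-1)$-frame determines an element of SO($n$), and the
degenerate matrices again have codimension two. The unit quaternions are
replaced by Spin($n$). There $-1$ is central, and $\delta(1,-1)=2\pi$, because
a geodesic from $1$ to $-1$ must turn some plane through a non-zero multiple
of $2\pi$.

In the computation leading to (\ref{kin}), each pair $a<b<n$ now contributes
at least $\frac12(\sigma_a+\sigma_b)^2|\Omega^{ab}|^2$, and each pair $(a,n)$
contributes $\sigma_a^2|\Omega^{an}|^2$. Hence
$|D\Phi|^2\ge|d\rho|^2+\rho^2|\Omega|^2$. The rest of Sec.~\ref{red} applies
unchanged, and gives $T\ge T_{\rm NO}(\beta)$. Equality is attained by keeping
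$n-2$ orthonormal columns constant, and placing the vortex in the plane
orthogonal to them. The lightest $Z_2$ string therefore has tension
$T_{\rm NO}(\beta)$ for every $n$ and $\beta$.

\section{Summary and conclusion}

The strings of a dynamical quaternionic structure carry a $Z_2$ charge. Every
configuration with this charge dominates, point by point, the magnetic and
gradient energy of an Abelian configuration of unit winding.

For $\lambda\ge\lambda'$ and $\beta_1,\beta_2\ge\beta$, the least tension is
consequently $\lambda'T_{\rm NO}(\beta)$, whatever the value of $\beta$. The
only ground states are embedded Nielsen--Olesen strings, and for
$\lambda>\lambda'$ they satisfy $Di=0$. The rigid model has no string of finite
tension, and with a core removed its least tension is (\ref{london}).

These results are classical, and neglect gravity. The conditions on the
potential are sharp when $\lambda=\lambda'$. When $\lambda>\lambda'$ they are
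sufficient, and we have not determined how far beyond them the
Nielsen--Olesen string remains the ground state.

\begin{thebibliography}{99}
\bibitem{fjss} D.~Finkelstein, J.~M.~Jauch, S.~Schiminovich and D.~Speiser,
J.\ Math.\ Phys.\ {\bf 3}, 207 (1962); {\bf 4}, 788 (1963).
\bibitem{bj} S.~P.~Brumby and G.~C.~Joshi, ``Global effects in quaternionic
quantum field theory,'' arXiv:hep-th/9610033.
\bibitem{no} H.~B.~Nielsen and P.~Olesen, Nucl.\ Phys.\ {\bf B61}, 45 (1973).
\bibitem{abe} Y.~Abe, T.~Higaki, K.~Murakami, M.~Nitta and R.~Yokokura,
``The stability of non-Abelian $A_4$ vortices in SO(3) gauge theory,''
arXiv:2610.19963.
\bibitem{hk} M.~Hindmarsh and T.~W.~B.~Kibble, Phys.\ Rev.\ Lett.\ {\bf 55},
2398 (1985).
\bibitem{dvs} H.~J.~de Vega and F.~A.~Schaposnik, Phys.\ Rev.\ Lett.\ {\bf 56},
2564 (1986).
\bibitem{hrw} M.~Hindmarsh, K.~Rummukainen and D.~J.~Weir, ``New solutions for
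non-Abelian cosmic strings,'' Phys.\ Rev.\ Lett.\ {\bf 117}, 251601 (2016),
arXiv:1607.00764.
\bibitem{cls} L.~F.~Cugliandolo, G.~Lozano and F.~A.~Schaposnik, Phys.\ Rev.\ D
{\bf 40}, 3440 (1989); see the account in F.~A.~Schaposnik, ``Vortices,''
arXiv:hep-th/0611028.
\bibitem{ov} L.~E.~Oxman and D.~Vercauteren, ``Exploring center vortices in
SU(2) and SU(3) relativistic Yang-Mills-Higgs models,'' arXiv:1603.01105.
\bibitem{mur} K.~Murakami, ``Uniqueness and axial symmetry of degree-one
minimizers for the magnetic Ginzburg-Landau energy,'' arXiv:2612.37158.
\bibitem{cuts} R.~E.~Gomory and T.~C.~Hu, J.\ Soc.\ Ind.\ Appl.\ Math.\ {\bf 9},
551 (1961); M.~W.~Padberg and M.~R.~Rao, Math.\ Oper.\ Res.\ {\bf 7}, 67 (1982).
\bibitem{strang} G.~Strang, Math.\ Programming {\bf 26}, 123 (1983).
\bibitem{bt} E.~B.~Bogomol'nyi, Sov.\ J.\ Nucl.\ Phys.\ {\bf 24}, 449 (1976);
C.~H.~Taubes, Commun.\ Math.\ Phys.\ {\bf 72}, 277 (1980).
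\bibitem{riv} T.~Rivi\`ere, Manuscripta Math.\ {\bf 108}, 217 (2002).
\end{thebibliography}
\end{document}
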